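\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
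\newcommand{\Sym}{\mathsf{S}}
\newcommand{\braid}{\hat{\mathsf{R}}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tm}{\mathsf{m}}
\newcommand{\tz}{\mathsf{z}}
\newcommand{\hq}{\hat{q}}

\begin{document}

\title[Levi-Civita connections at roots of unity]{Levi-Civita connections on quantum projective spaces: roots of unity, uniqueness and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Fubini-Study metric and its Levi-Civita connection on the quantum projective space of dimension $n$ for every non-zero complex $q$ with $q^4 \neq 1$.
This includes roots of unity, where symmetric quantum metrics come in infinite-dimensional families.
For $n \geq 2$ we show, without any covariance assumption, that up to scale there is no other pair consisting of a symmetric quantum metric and a Levi-Civita connection, unless $q$ has order $8, 12, \dots, 4(n+1)$.
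For each of these orders the Fubini-Study metric has an infinite-dimensional family of Levi-Civita connections.
For $n = 1$ we prove uniqueness for all these $q$ and determine the symmetric metrics admitting a Levi-Civita connection, which at roots of unity include non-covariant ones.
\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric has exactly one torsion free and compatible connection.
For quantum spaces there is no general theorem of this kind, and both existence and uniqueness depend on the algebra at hand.
The goal of this paper is to study these two questions for the \emph{quantum projective spaces}, allowing arbitrary symmetric metrics, arbitrary bimodule connections and any deformation parameter $q \in \bbC^\times$ with $q^4 \neq 1$.

We work in the setting of \emph{quantum Riemannian geometry} of Beggs and Majid \cite{BM}.
Given an algebra $\cB$ with a bimodule of one-forms $\Omega$, a quantum metric is an invertible element of $\Omega \otimes_\cB \Omega$, and a quantum Levi-Civita connection is a torsion free bimodule connection which annihilates it.
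The last condition involves the generalized braiding of the connection, so it is not linear.

For the quantum projective spaces with their Heckenberger-Kolb calculi \cite{HK1, HK2}, and for $0 < q < 1$, Matassa \cite{Mat1} constructed a Fubini-Study metric and a quantum Levi-Civita connection for it, extending work of Majid on the quantum two-sphere \cite{Maj}.
Bhowmick, Ghosh, Krutov and \'O~Buachalla \cite{BGKO} then classified the \emph{covariant} metrics on all quantum irreducible flag manifolds, and proved that the real ones have a unique \emph{covariant} Levi-Civita connection, again for $0 < q < 1$.

We write $\cB$ for the quantum projective space of dimension $n$ and $\Omega = \Omega_+ \oplus \Omega_-$ for its one-forms.
Our first result extends the range of the parameter.

\begin{theorem*}[Theorem \ref{thm:existence}]
For any $q \in \bbC^\times$ with $q^4 \neq 1$ there is a symmetric quantum metric $g$ on $\cB$ with a quantum Levi-Civita connection $\nabla$.
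If $q$ is a root of unity, then $g$ lies in an infinite-dimensional affine space of symmetric quantum metrics.
\end{theorem*}

For $0 < q < 1$ we recover the metric and the connection of \cite{Mat1}.
The second statement shows that at roots of unity there are many more metrics for which one can ask about Levi-Civita connections.
We say that $q$ is \emph{exceptional} if $n \geq 2$ and $q$ is a root of unity whose order is one of
\[
8, \ 12, \ 16, \ \dots, \ 4(n + 1).
\]
Our second result is that uniqueness fails precisely for these values.

\begin{theorem*}[Theorems \ref{thm:uniqueness} and \ref{thm:non-uniqueness}]
If $q$ is not exceptional, then every symmetric quantum metric on $\cB$ has at most one quantum Levi-Civita connection.
If $q$ is exceptional, then $g$ has an infinite-dimensional affine space of them.
\end{theorem*}

Our third result determines the metrics for which the connection exists.

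\begin{theorem*}[Theorems \ref{thm:rigidity} and \ref{thm:sphere}]
Suppose that $q$ is not exceptional and let $g'$ be a symmetric quantum metric on $\cB$.
\begin{enumerate}
\item For $n \geq 2$, it has a quantum Levi-Civita connection if and only if $g' \in \bbC^\times g$.
\item For $n = 1$, it has a quantum Levi-Civita connection if and only if $q^6 = 1$ or at least one of its components in $\Omega_+ \otimes_\cB \Omega_+$ and $\Omega_- \otimes_\cB \Omega_-$ is zero.
\end{enumerate}
\end{theorem*}

Hence, for $n \geq 2$, the pair $(g, \nabla)$ is up to scale the only symmetric quantum metric with a Levi-Civita connection if and only if $q$ is not exceptional.
The quantum two-sphere, on the other hand, has infinite-dimensional families of such pairs at every root of unity with $q^4 \neq 1$.
When $q$ has order $3$ or $6$ it satisfies the classical theorem verbatim: every symmetric quantum metric has exactly one quantum Levi-Civita connection.

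Let us discuss the methods and their relation to the literature.
The arguments of \cite{BGKO} rely on semisimplicity and covariance, neither of which is available here.
Later work, on curvature \cite{Mat2, Mat3} and on the calculus itself \cite{Tan}, also excludes roots of unity.
We realize one-forms as sections of a homogeneous bundle, as in \cite{OB}, and then map everything into a quantum torus, using an algebraic form of one of Soibelman's representations \cite{Soi}.
There the calculus becomes inner and acquires a central basis.
This is the setting of Madore's frame formalism, used for quantum Euclidean spaces in \cite{CFM}, and the description of connections by an inner form comes from there and from \cite[Section 8.2]{BM}.
The generalized braiding of $\nabla$ has been studied, for generic $q$, in \cite{CDOR}.
Our main step is to use a grading of the torus to reduce the compatibility condition to finite-dimensional equations, which can be analyzed for all $n$.
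If $q$ is not a root of unity this step is almost trivial, so the substance of the last two theorems lies at roots of unity.

We do not treat the other irreducible flag manifolds, non-symmetric metrics, or the classification of metrics for exceptional $q$.
We impose no reality conditions, since the compact real form requires $q$ to be real.

The paper is organized as follows.
Sections \ref{sec:groups} and \ref{sec:calculi} contain background on quantum groups and on connections.
In Section \ref{sec:projective} we describe the quantum projective spaces and the map to the quantum torus.
In Section \ref{sec:existence} we construct the calculus, the metric and the connection.
In Section \ref{sec:compatibility} we linearize the compatibility condition.
Section \ref{sec:uniqueness} deals with uniqueness and Section \ref{sec:classification} with the classification.
Two computations are placed in Appendices \ref{app:theta} and \ref{app:linear}.

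\section{Quantum groups}
\label{sec:groups}

Throughout the paper $n \geq 1$, $q \in \bbC^\times$ satisfies $q^4 \neq 1$, and $t := q^2$.
All comodules are left comodules.
General references for this section are \cite{KS, BG}.

\subsection{Quantized coordinate rings}

Let $A = \bbC_q[GL_{n+1}]$.
It is generated by elements $u_{ij}$ with $0 \leq i, j \leq n$ and by the inverse of the quantum determinant, where for $i < k$ and $j < l$
\[
\begin{gathered}
u_{il} u_{ij} = q u_{ij} u_{il}, \quad u_{kj} u_{ij} = q u_{ij} u_{kj}, \quad u_{il} u_{kj} = u_{kj} u_{il}, \\
u_{kl} u_{ij} - u_{ij} u_{kl} = (q - q^{-1}) u_{il} u_{kj}.
\end{gathered}
\]
Let $\pi: A \to H = \bbC_q[GL_1 \times GL_n]$ be the Hopf algebra quotient by $u_{0a}$ and $u_{a0}$ for $a \geq 1$.
We write $h_{ab} = \pi(u_{ab})$ and $h_0 = \pi(u_{00})$, the latter being central.
For every $q$ both algebras are domains, the ordered monomials in their generators are linearly independent, and $A$ has Gelfand-Kirillov dimension $(n+1)^2$.

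Let $V$ and $V^*$ be the $A$-comodules with bases $\{v_i\}_{i=0}^n$, $\{v^i\}_{i=0}^n$ and coactions $\delta(v_i) = \sum_j u_{ij} \otimes v_j$, $\delta(v^i) = \sum_j \tilde u_{ij} \otimes v^j$.
Here $\tilde u$ is the inverse of the transpose of $u$, so that $\sum_i v_i \otimes v^i$ is coinvariant.
We give $v_j$ and $u_{ij}$ the weight $\epsilon_j$, and write $\beta_a = \epsilon_a - \epsilon_0$.
For weights $\mu = \sum_{a=1}^n \mu_a \beta_a$ we set
\[
|\mu| = \sum_a \mu_a, \qquad (\mu, \beta_j) = |\mu| + \mu_j.
\]
We denote by $K_j$ the operator acting by $q^{(\mu, \beta_j)}$ on vectors of weight $\mu$.

\subsection{Braiding}

The category of $A$-comodules has a standard braiding $\braid$.
On any $A$-comodule $W$ we define operators $L^\pm_{ij}$ by
\[
\braid_{W, V}(w \otimes v_j) = \sum_i v_i \otimes L^+_{ij} w, \qquad
\braid_{V^*, W}^{-1}(w \otimes v^j) = \sum_i v^i \otimes L^-_{ij} w.
\]
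They are given by functionals on $A$, act on tensor products by $\sum_k L^\pm_{ik} \otimes L^\pm_{kj}$, and vanish for $i < j$.
We have $L^+_{jj} = L^-_{jj} =: L_{jj}$, with $L_{jj} v_k = q^{\delta_{jk}} v_k$ and $L_{jj} v^k = q^{-\delta_{jk}} v^k$.
For $i > j$ the non-zero values on basis vectors are
\[
\begin{aligned}
L^+_{ij} v_i & = (q - q^{-1}) v_j, & L^+_{ij} v^j & = -(q - q^{-1}) v^i, \\
L^-_{ij} v_j & = (q - q^{-1}) t^{i-j} v_i, \quad & L^-_{ij} v^i & = -(q - q^{-1}) v^j.
\end{aligned}
\]
For $a, b \geq 1$ we put $\partial^\pm_a = L_{00}^{-1} L^\pm_{a0}$ and $T^\pm_{ab} = L_{00}^{-1} L^\pm_{ab}$.
By triangularity, $L_{00}$ and the matrices $(T^\pm_{ab})$ are multiplicative functions on $A$.
They vanish on $u_{0c}$ and $u_{c0}$ for $c \geq 1$, so they factor through $H$ and act on all $H$-comodules.

\subsection{The cotangent comodule}

Let $E_+$ and $E_-$ be the spans of $e_a = v_a \otimes v^0$ and of $f_a = v_0 \otimes v^a$, for $1 \leq a \leq n$.
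These vectors have weights $\beta_a$ and $-\beta_a$, and $E = E_+ \oplus E_-$ is a direct summand of the $H$-comodule $V \otimes V^*$.
Define $\partial: W \to E \otimes W$ and $\sigma: W \otimes E \to E \otimes W$ by
\[
\begin{gathered}
\partial w = \sum_a (e_a \otimes \partial^+_a w + f_a \otimes \partial^-_a w), \\
\sigma(w \otimes e_b) = \sum_a e_a \otimes T^+_{ab} w, \qquad
\sigma(w \otimes f_b) = \sum_a f_a \otimes T^-_{ab} w.
\end{gathered}
\]
These maps are $H$-colinear, because they are composed of blocks of the braidings above and $h_0$ is central.
The map $\sigma$ restricts to $H$-subcomodules of $W$.
The formula for $L^\pm$ on tensor products gives, in leg notation,
\begin{equation}
\label{eq:partial-leibniz}
\partial(w \otimes w') = \partial w \otimes w' + \sigma_{12}(w \otimes \partial w').
\end{equation}
On $E$ we have $T^\pm_{jj} = K_j$, while for $i > j$ the non-zero values are
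\begin{equation}
\label{eq:T}
\begin{aligned}
T^+_{ij} e_i & = (t - 1) e_j, & T^+_{ij} f_j & = (t^{-1} - 1) f_i, \\
T^-_{ij} e_j & = (t - 1) t^{i-j} e_i, \quad & T^-_{ij} f_i & = (t^{-1} - 1) f_j.
\end{aligned}
\end{equation}

We often write tensors as words, for instance $e_i f_j$ for $e_i \otimes f_j$.
From \eqref{eq:T} one sees that $(\sigma - t^{\pm 1})(\sigma + 1) = 0$ on $E_\pm \otimes E_\pm$, and that $\sigma$ exchanges $E_+ \otimes E_-$ and $E_- \otimes E_+$ with $\sigma^2 = 1$ there.
Since $t \neq -1$, the space of \emph{symmetric tensors}
\[
\Sym := \mathrm{im}(1 + \sigma) = \Sym_+ \oplus \Sym_0 \oplus \Sym_-
\]
is a direct summand of $E \otimes E$.
Here $\Sym_0 = (1 + \sigma)(E_+ \otimes E_-)$, the space $\Sym_+$ is spanned by $e_i e_i$ and $e_i e_j + q e_j e_i$ for $i < j$, and $\Sym_-$ by $f_i f_i$ and $f_i f_j + q^{-1} f_j f_i$.
The map $\sigma$ acts on $\Sym_+, \Sym_0, \Sym_-$ by $t, 1, t^{-1}$.
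We have the coinvariant element
\begin{equation}
\label{eq:g}
g := (1 + \sigma) \sum_i e_i f_i = \sum_i (e_i f_i + t^i f_i e_i) \in \Sym_0.
\end{equation}

\begin{remark}
\label{rem:mirror}
In the basis $e_i' = t^i f_i$, $f_i' = e_i$, both $\sigma$ and $g$ are given by the same formulae with $q^{-1}$ in place of $q$.
This \emph{mirror symmetry} changes the sign of all weights.
\end{remark}

\begin{lemma}
\label{lem:invariants}
If $h \in \Sym$ satisfies $\sigma_{12} \sigma_{23}(h \otimes y) = y \otimes h$ for all $y \in E$, then $h \in \bbC g$.
\end{lemma}

\begin{proof}
The condition says that $T^\pm_{ij} h = \delta_{ij} h$.
We may assume that $h$ has weight $\mu$ with $|\mu| \geq 0$.
For $k \neq l$, the operator $K_k$ acts by $q$ on the weight $\beta_k - \beta_l$, and it acts by $q^4$ on $2 \beta_k$.
For $k < l$ we have $T^+_{lk}(e_k e_l + q e_l e_k) = q (t^2 - 1) e_k e_k \neq 0$.
Hence we are left with $h = (1 + \sigma) \sum_k c_k e_k f_k$.
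For $i > j$ we have $T^+_{ij} \sum_k c_k e_k f_k = (q - q^{-1})(c_i - c_j) e_j f_i$, so all $c_k$ are equal.
\end{proof}

\section{Differential calculi, metrics and connections}
\label{sec:calculi}

In this section $\cB$ is any algebra with a differential calculus, of which we only need the part $\cB \to \Omega \to \Omega^2$.
Tensor products of forms are over $\cB$.
The definitions are those of \cite{BM, Mat1}.

\begin{definition}
A \emph{quantum metric} is an element $g' \in \Omega \otimes \Omega$ for which there is a bimodule map $(\cdot, \cdot): \Omega \otimes \Omega \to \cB$ with $((\omega, \cdot) \otimes \id) g' = \omega = (\id \otimes (\cdot, \omega)) g'$ for all $\omega \in \Omega$.
It is \emph{symmetric} if $\wedge(g') = 0$.
\end{definition}

A quantum metric commutes with $\cB$ by \cite[Lemma 1.16]{BM}, so we can regard it as a bimodule map $\cB \to \Omega \otimes \Omega$.

\begin{definition}
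A \emph{bimodule connection} is a linear map $\nabla': \Omega \to \Omega \otimes \Omega$ such that
\[
\nabla'(b \omega) = \diff b \otimes \omega + b \nabla' \omega, \qquad \nabla'(\omega b) = (\nabla' \omega) b + \sigma'(\omega \otimes \diff b)
\]
for a bimodule map $\sigma'$, its \emph{generalized braiding}.
It is a \emph{quantum Levi-Civita connection} for $g'$ if $\wedge \circ \nabla' = \diff$ and $(\nabla' \otimes \id + \sigma'_{12} (\id \otimes \nabla')) g' = 0$.
\end{definition}

\begin{lemma}
\label{lem:necessary}
If $\nabla'$ is a quantum Levi-Civita connection for $g'$, then
\begin{equation}
\label{eq:main}
\wedge \circ (\sigma' + \id) = 0, \qquad \sigma'_{12} \sigma'_{23} (g' \otimes \id) = \id \otimes g'.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows by comparing $\wedge \nabla'(\omega b)$ with $\diff(\omega b) = (\diff \omega) b - \omega \wedge \diff b$.
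By \cite[Theorem 3.78]{BM}, the map $\nabla' \otimes \id + \sigma'_{12} (\id \otimes \nabla')$ is a bimodule connection on $\Omega \otimes \Omega$ with generalized braiding $\sigma'_{12} \sigma'_{23}$.
Applying it to $g' b = b g'$ gives the second identity on the generators $\diff b$.
\end{proof}

In particular such a connection is also cotorsion free, see \cite[Section 8.1]{BM}.

\section{Quantum projective spaces}
\label{sec:projective}

\subsection{Sections}

From now on $U$ and $U'$ denote direct summands of tensor powers of $E$, with weight bases $\{x\}$ and $\{y\}$.
The space of \emph{sections} of $U$ is the cotensor product
\[
\cM(U) = \Big\{ s = \sum_x s_x \otimes x \in A \otimes U : \sum_x (\id \otimes \pi) \Delta(s_x) \otimes x = \sum_x s_x \otimes \delta(x) \Big\}.
\]
The \emph{quantum projective space} is the algebra $\cB = \cM(\bbC)$.
It contains the elements $p^{ij} = u_{i0} \tilde u_{j0}$.
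Each $\cM(U)$ is a $\cB$-bimodule and an $A$-comodule through its first leg, and $s_x$ has the weight of $x$.
The map $\ev = \varepsilon \otimes \id: \cM(U) \to U$ is $H$-colinear.
An $H$-colinear map $U \to U'$ induces a bimodule map on sections, denoted by the same symbol.

\begin{lemma}
\label{lem:sections}
Multiplication of first legs gives $\cM(U') \otimes_\cB \cM(U) \cong \cM(U' \otimes U)$.
Every left $\cB$-module map $F: \cM(U) \to \cM(U')$ has the form $F(s)_y = \sum_x s_x F_{xy}$ for a unique matrix over $A$, where $F_{xy}$ has weight $\wt(y) - \wt(x)$.
It is a bimodule map if and only if all $F_{xy}$ commute with $\cB$.
\end{lemma}

\begin{proof}
The $H$-comodule $U$ is a summand of a finite-dimensional $A$-comodule.
Complete $\{x\}$ by a basis of a complement, and let $(c_{\alpha \beta})$ be the coaction matrix, with inverse $(\bar c_{\alpha \beta})$.
Then $s^\alpha = \sum_x c_{\alpha x} \otimes x$ is a section, and for any section $s$ we have
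\begin{equation}
\label{eq:dual-basis}
s = \sum_\alpha \langle s, \alpha \rangle s^\alpha, \qquad \langle s, \alpha \rangle := \sum_x s_x \bar c_{x \alpha} \in \cB.
\end{equation}
The same formula applied to the last leg of a section of $U' \otimes U$ inverts the multiplication map.
It also gives $F_{xy} = \sum_\alpha \bar c_{x \alpha} F(s^\alpha)_y$.
A matrix annihilated by all $s^\alpha$ is zero, because $\sum_\alpha \bar c_{x \alpha} c_{\alpha x'} = \delta_{x x'}$.
This gives the remaining claims.
\end{proof}

\subsection{A quantum torus}

Let $\cT$ be generated by $\ta_i^{\pm 1}$ and $\tb_i$ for $1 \leq i \leq n$, where $\tb_i \ta_i = q \ta_i \tb_i$ and generators with different indices commute.
The \emph{degree} of a monomial is its total degree in the $\tb_i$.
This makes $\cT$ a non-negatively graded domain, so an element with a one-sided inverse has degree zero.
We write $\cT^\circ$ for the algebra obtained by inverting the $\tb_i$, and put
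\[
\td_i = \ta_i^{-1}(1 + q^{-1} \tb_i^2), \qquad \tB_j = \tb_1 \cdots \tb_j.
\]
Let $M_i$ be the identity matrix with the block in positions $i - 1, i$ replaced by $\left( \begin{smallmatrix} \ta_i & \tb_i \\ \tb_i & \td_i \end{smallmatrix} \right)$.
This block satisfies the relations of $\bbC_q[SL_2]$, and its inverse is $\left( \begin{smallmatrix} \td_i & -q \tb_i \\ -q^{-1} \tb_i & \ta_i \end{smallmatrix} \right)$.
Hence there is an algebra map $\tau: A \to \cT$ with $\tau(u) = M_n \cdots M_1$ and $\tau(\tilde u) = M_n^{-1} \cdots M_1^{-1}$.
For $j \leq i$ we get
\begin{equation}
\label{eq:tau}
\tau(u_{ij}) = \ta_{i+1} \tb_i \cdots \tb_{j+1} \td_j, \qquad
\tau(\tilde u_{ij}) = (-q)^{j-i} \td_{i+1} \tb_i \cdots \tb_{j+1} \ta_j,
\end{equation}
where factors with index $0$ or $n + 1$ are omitted.
Moreover $\tau(u_{j-1, j}) = \tb_j$ and the other entries of $\tau(u)$ vanish.

\begin{lemma}
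\label{lem:injective}
The map $\tau \otimes \id$ is injective on $\cM(U)$.
\end{lemma}

\begin{proof}
By the definition of sections, it suffices to show that $\psi = (\tau \otimes \pi) \Delta: A \to \cT \otimes H$ is injective.
Grade $\cT \otimes H$ by the number of factors $h_{ab}$ from each row $a$, and by the degree in $\cT$.
Order these degrees lexicographically, so that later rows dominate and ties are won by the lowest degree in $\cT$.
Up to non-zero scalars, the leading parts of $\psi(u_{i0})$, $\psi(\tilde u_{j0})$ and $\psi(u_{a-1, b})$ are
\[
\ta_{i+1} \tB_i \otimes h_0, \qquad \ta_{j+1}^{-1} \tB_j \otimes h_0^{-1}, \qquad \tb_a \otimes h_{ab},
\]
where $0 \leq i \leq n$ and $1 \leq j, a, b \leq n$.
These $(n+1)^2$ monomials have linearly independent exponent vectors, so their ordered products are linearly independent.
Thus $\psi(A)$ has Gelfand-Kirillov dimension at least $(n+1)^2$.
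A proper quotient of the domain $A$ has strictly smaller dimension than $A$ by \cite[Proposition 3.15]{KL}, so $\ker \psi = 0$.
\end{proof}

From now on we identify sections, and matrices of module maps, with their images under $\tau$.

The \emph{parity} of a monomial $\prod_i \ta_i^{k_i} \tb_i^{r_i}$ is the vector $(r_j + k_1 + \dots + k_j)_j \in (\bbZ/2)^n$, and the parity of a weight $\mu$ is $((\mu, \beta_j))_j$.
By \eqref{eq:tau}, $\tau(u_{ij})$ has parity $(1, \dots, 1)$ for $j = 0$, and its parity is the $j$-th unit vector otherwise.
So $\tau$ sends elements of weight $\mu$ to elements with the parity of $\mu$.
We call $s \in \cT^\circ \otimes U$ a \emph{local section} if each $s_x$ has the parity of $\wt(x)$.

We have $\tau(p^{jj}) = (-q)^{-j}(\tB_j^2 + q^{-1} \tB_{j+1}^2)$, with the last term absent for $j = n$.
Using these elements and $p^{j-1, n}$ we find that
\begin{equation}
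\label{eq:monomials}
\tB_j^2 \in \cB, \qquad \ta_j \tB_{j-1} \tB_n \in \cB \qquad (1 \leq j \leq n).
\end{equation}
These monomials and their inverses generate the part of $\cT^\circ$ of parity zero.

\subsection{Bimodule maps}

For a character $\eta: \bigoplus_j \bbZ \beta_j \to \{\pm 1\}$ we write $\eta_j = \eta(\beta_j)$.
We also write $\eta$ for the operator multiplying a weight vector $y$ by $\eta(y) := \eta(\wt(y))$.

\begin{definition}
A pair $(\mu, \eta)$ is \emph{admissible} if $\eta(\mu) = 1$, if $\eta_j q^{(\mu, \beta_j)} \in t^\bbZ$ for all $j$, and if $\eta = 1$ in the case $n = 1$.
\end{definition}

\begin{lemma}
\label{lem:centralizer}
The centralizer of $\cB$ in $\cT$ is spanned by the monomials $\tm = \prod_i \ta_i^{k_i} \tb_i^{r_i}$ with $\xi_j := q^{k_j} \in \{\pm 1\}$ and $q^{r_j} = \xi_j \cdots \xi_n$ for all $j$.
For such a monomial define $\eta = \eta_\tm$ by $\eta_j = \xi_j \prod_i \xi_i$.
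Then $\tm w = \eta(\nu) w \tm$ whenever $w \in \cT^\circ$ has the parity of $\nu$.
If $\tm$ has the parity of $\mu$, then $(\mu, \eta)$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:monomials}, commuting with $\cB$ is the same as commuting with all $\tb_j^2$ and $\ta_j \tb_j \cdots \tb_n$.
Since $\tm \tb_j = q^{-k_j} \tb_j \tm$ and $\tm \ta_j = q^{r_j} \ta_j \tm$, this gives the stated conditions.
It follows that conjugation by $\tm$ multiplies an element of parity $(p_j)_j$ by $\prod_j \xi_j^{p_j}$, which is the second claim.
Taking $w = \tm$ gives $\eta(\mu) = 1$.
Finally $q^{r_j + k_1 + \dots + k_j} = \eta_j$, and this exponent is congruent to $(\mu, \beta_j)$ modulo $2$.
For $n = 1$ we have $\eta_1 = \xi_1^2 = 1$.
\end{proof}

Therefore a bimodule map $F: \cM(U) \to \cM(U')$ is a finite sum of \emph{terms} $\tm F_{\tm, \mu}$, where $F_{\tm, \mu}: U \to U'$ is a linear map of weight $\mu$ and $(\mu, \eta_\tm)$ is admissible.
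Degrees and weights of terms add under composition.
To form $F \otimes \id$ we have to move $\tm$ past the second factor, so that
\begin{equation}
\label{eq:tensor-terms}
\id \otimes F = \sum \tm \, (\id \otimes F_{\tm, \mu}), \qquad F \otimes \id = \sum \tm \, (F_{\tm, \mu} \otimes \eta_\tm).
\end{equation}
Bimodule maps act on local sections through their matrices, and by Lemma \ref{lem:centralizer} this is compatible with tensor products.
If $q$ is not a root of unity, then only $\tm = 1$ occurs.

If $q$ has finite order $\ell$, let $\tz \in \cB$ be the product of the $\ell$-th powers of the monomials \eqref{eq:monomials}.
It is central in $\cT^\circ$.

\begin{lemma}
\label{lem:clearing}
Let $q$ be a root of unity and $(F_{xy})$ a matrix over $\cT^\circ$, where $F_{xy}$ has the parity of $\wt(y) - \wt(x)$.
Then for all large $N$ the matrix $\tz^N F$ defines a left module map $\cM(U) \to \cM(U')$.
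It is a bimodule map if the entries commute with $\cB$.
\end{lemma}

\begin{proof}
With notation as in \eqref{eq:dual-basis}, the finitely many elements $\langle F(s^\alpha), \alpha' \rangle$ have parity zero.
They are Laurent polynomials in the monomials \eqref{eq:monomials}, so multiplication by a large power $\tz^N$ brings them into $\cB$.
Then $\tz^N F(s^\alpha)$ is a section by \eqref{eq:dual-basis}.
\end{proof}

\section{Heckenberger-Kolb calculus and Fubini-Study metric}
\label{sec:existence}

\subsection{The connection}

The map $(\id \otimes \ev) \circ \partial: \cM(U) \to E \otimes U$ is $H$-colinear.
Hence we can define
\[
\nabla: \cM(U) \to \cM(E \otimes U), \qquad \nabla s = s_{(-1)} \otimes (\id \otimes \ev)(\partial s_{(0)}).
\]
From \eqref{eq:partial-leibniz} we obtain
\begin{equation}
\label{eq:leibniz}
\nabla(s \otimes s') = \nabla s \otimes s' + \sigma_{12}(s \otimes \nabla s').
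\end{equation}
We put $\Omega_\pm = \cM(E_\pm)$ and $\Omega = \cM(E)$, and write $\diff: \cB \to \Omega$ for $\nabla$ in the case $U = \bbC$.
It is a derivation by \eqref{eq:leibniz}.
The formulae for $L^\pm$ give
\[
\diff p^{ij} = (1 - t^{-1}) \sum_a u_{ia} \tilde u_{j0} \otimes e_a + (q^{-1} - q) \sum_a u_{i0} \tilde u_{ja} \otimes f_a.
\]
Up to rescaling $E_+$ and $E_-$, these are the generators $s^\alpha$ of \eqref{eq:dual-basis} for $E \subset V \otimes V^*$.
So $(\Omega, \diff)$ is a first order differential calculus, and $\nabla$ is a bimodule connection on $\Omega$ with generalized braiding $\sigma$.

Next we show that $\nabla$ becomes inner over $\cT^\circ$.
Consider the local section
\[
\theta = \sum_j (\theta^+_j \otimes e_j + \theta^-_j \otimes f_j), \qquad
\theta^+_j = \td_j \tB_j^{-1}, \quad \theta^-_j = (-q)^j \ta_j \tB_j^{-1}.
\]
By \eqref{eq:tau} we have $\theta^+_j = \tau(u_{nj}) \tau(u_{n0})^{-1}$ and $\theta^-_j = \tau(\tilde u_{nj}) \tau(\tilde u_{n0})^{-1}$.

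\begin{lemma}
\label{lem:inner}
For any section $s$ we have $\nabla s = \theta \otimes s - \sigma(s \otimes \theta)$.
\end{lemma}

\begin{proof}
Triangularity gives $\braid(s \otimes v_n) = v_n \otimes L_{nn} s$ in $V \otimes \cM(U)$.
Apply the coaction to both sides, use that $\braid$ is colinear, and then apply $\ev \circ L_{00}^{-1}$ to the last leg.
With $s' = (\id \otimes L_{00}^{-1})(L_{nn} s)$, the coefficients of $v_0$ and $v_a$ read
\[
s \, u_{n0} = u_{n0} s', \qquad (\nabla s)_a \, u_{n0} + \sum_b (\id \otimes T^+_{ab})(s) \, u_{nb} = u_{na} s',
\]
where $(\nabla s)_a$ is the $e_a$-component of $\nabla s$.
Applying $\tau$ and eliminating $s'$ gives the $e_a$-component of the claim.
For the $f_a$-component we use $v^n$ and $\tilde u$ in the same way.
\end{proof}

We define $\Omega^2 = (\Omega \otimes \Omega) / \cM(\Sym)$, with quotient map $\wedge$, so that $\wedge \circ \sigma = - \wedge$.
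Lemma \ref{lem:inner} gives $\diff b = \theta b - b \theta$ and then $\wedge \nabla \diff b = [\theta \wedge \theta, b]$.
This vanishes, because $\theta \wedge \theta$ has constant coefficients by Lemma \ref{lem:theta}.
Therefore $\diff := \wedge \circ \nabla: \Omega \to \Omega^2$ satisfies $\diff(b \, \diff b') = \diff b \wedge \diff b'$.
In other words it is the exterior derivative on one-forms, and $\nabla$ is torsion free.

\subsection{The metric}

We regard the coinvariant tensor \eqref{eq:g} as the section $1 \otimes g$ and call it the \emph{Fubini-Study metric}.

\begin{theorem}
\label{thm:existence}
The element $g \in \Omega \otimes \Omega$ is a symmetric quantum metric and $\nabla$ is a quantum Levi-Civita connection for it.
If $q$ is a root of unity, then $g$ lies in an infinite-dimensional affine space of symmetric quantum metrics.
\end{theorem}

\begin{proof}
The tensor $g \in \Sym$ is non-degenerate and coinvariant, so its inverse bilinear form is $H$-colinear and induces an inverse metric.
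The section $g$ is $A$-coinvariant, hence $\partial g = 0$ and $\nabla g = 0$.
By \eqref{eq:leibniz} this is the compatibility condition.

Let $q$ be a root of unity.
By Lemma \ref{lem:clearing}, any linear combination $h$ of the elements $\tz^N \otimes e_1 e_1$ with $N$ large is a section of $\Sym_+$ commuting with $\cB$.
Then $F(\omega) = (\id \otimes (\cdot, \omega)) h$ is a bimodule map which kills $\Omega_+$ and takes values in $\Omega_+$.
So $\id + F$ is invertible and $g + h = ((\id + F) \otimes \id) g$ is a symmetric quantum metric.
\end{proof}

\begin{remark}
Let $0 < q < 1$.
Reversing the order of the indices turns the relations of $A$ into those of \cite{KS}.
The calculi $\Omega_\pm$ are covariant and irreducible, so they are the two calculi classified in \cite{HK1}, and $\Omega^2$ is the degree-two part of the Heckenberger-Kolb calculus by \cite[Theorem 7.7]{CDOR}.
A covariant symmetric metric is unique up to a scalar, and has a unique covariant Levi-Civita connection \cite[Theorems 6.12 and 6.14]{BGKO}.
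Thus $g$ and $\nabla$ are those of \cite{Mat1}, up to the normalization of $g$.
\end{remark}

All other connections in this paper come from the following converse to Lemma \ref{lem:necessary}.

\begin{lemma}
\label{lem:construction}
Let $g'$ be a quantum metric and $\sigma' = \sigma + X$ a bimodule map satisfying \eqref{eq:main}.
Suppose that $X(s \otimes \theta) \in \Omega \otimes \Omega$ for all $s \in \Omega$.
Then $\nabla' s = \nabla s - X(s \otimes \theta)$ is a quantum Levi-Civita connection for $g'$, with generalized braiding $\sigma'$.
\end{lemma}

\begin{proof}
We have $\nabla' s = \theta \otimes s - \sigma'(s \otimes \theta)$, and both Leibniz rules follow from $\diff b = [\theta, b]$.
The torsion vanishes since $\wedge \circ X = 0$.
Finally
\[
(\nabla' \otimes \id + \sigma'_{12}(\id \otimes \nabla')) g' = \theta \otimes g' - \sigma'_{12} \sigma'_{23}(g' \otimes \theta) = 0,
\]
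because \eqref{eq:main} is an identity of matrices and so applies to local sections.
\end{proof}

\section{Metric compatibility}
\label{sec:compatibility}

In this section we expand \eqref{eq:main} with respect to the degree in $\cT$.

\subsection{Degree zero}

\begin{lemma}
\label{lem:degree-zero}
Let $\nabla'$ be a quantum Levi-Civita connection for a symmetric quantum metric $g'$.
Then $g' = \lambda (g + h)$ and $\sigma' = \sigma + X$, where $\lambda \in \bbC^\times$ and all terms of $h$ and $X$ have positive degree and take values in $\Sym$.
\end{lemma}

\begin{proof}
The values lie in $\Sym$ by symmetry and by \eqref{eq:main}.
Let $\tau_0$ be the degree-zero part of $\tau$.
It is an algebra map with commutative image, it factors through $\pi$, and the counit factors through it.
The difference $F = \nabla' - \nabla$ is a left module map and $X(s \otimes \diff b) = F(s b) - F(s) b$.
Since $F$ is given by a matrix, $\tau_0$ annihilates the right-hand side.
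The elements $s \otimes \diff b$ span $\Omega \otimes \Omega$, so $X$ has no terms of degree zero.

Applying the counit to \eqref{eq:main} now shows that $\ev(g')$ satisfies the assumption of Lemma \ref{lem:invariants}.
Hence $\ev(g') = \lambda g$, and $(\pi \otimes \id) g' = \delta(\ev(g')) = 1 \otimes \lambda g$.
So $\lambda g$ is the degree-zero part of $g'$, and $\lambda \neq 0$ by invertibility.
\end{proof}

Rescaling $g'$ does not change its Levi-Civita connections, so below we take $\lambda = 1$.

\subsection{The linearized equation}

Fix an admissible pair $(\mu, \eta)$.
By \eqref{eq:tensor-terms}, the part of \eqref{eq:main} which is linear in $(h, X)$ leads to the following equation for a tensor $h \in \Sym$ and a linear map $X: E \otimes E \to \Sym$, both of weight $\mu$:
\begin{equation}
\label{eq:linear}
\big( (X \otimes \eta) \sigma_{23} + \sigma_{12} (\id \otimes X) \big)(g \otimes y) + R_y = 0,
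\end{equation}
where $y$ runs through the basis of $E$ and
\[
R_y = \eta(y) \sigma_{12} \sigma_{23}(h \otimes y) - y \otimes h.
\]
Let $\mathsf{N} e_i = t^i e_i$ and $\mathsf{N} f_i = t^{-i} f_i$, and define $\rho(x \otimes y \otimes z) = y \otimes z \otimes \mathsf{N} x$.
The tensor $g$ is fixed by $x \otimes y \mapsto y \otimes \mathsf{N} x$, so any linear map $F: E \to E \otimes E$ satisfies
\begin{equation}
\label{eq:rotation}
(F \otimes \id) g = \rho (\id \otimes F) g.
\end{equation}
The equations for $y \in E_+$ and for $y \in E_-$ do not interact.
Let $y_j = e_j$ and $T = T^+$ in the first case, and $y_j = f_j$ and $T = T^-$ in the second.
Giving $X$ is the same as giving the tensors $\Gamma_j = (\id \otimes X)(g \otimes y_j) \in E \otimes \Sym$ in both cases.
With $R_j = R_{y_j}$, equation \eqref{eq:linear} becomes
\begin{equation}
\label{eq:Gamma}
\Phi(\Gamma)_j + \sigma_{12} \Gamma_j + R_j = 0, \qquad \Phi(\Gamma)_j := \sum_{i \geq j} (\eta T_{ij})_3 \, \rho \Gamma_i.
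\end{equation}

The next lemma replaces the classical fact that a three-tensor which is symmetric in two legs and antisymmetric in another two must vanish.

\begin{lemma}
\label{lem:kernel}
Suppose that $q$ is not exceptional and $(\mu, \eta)$ is admissible.
Let $\Gamma \in E \otimes \Sym$ have weight $\nu$ and satisfy $D_3 \rho \Gamma + \sigma_{12} \Gamma = 0$, where either
\[
\text{\textup{(a)} } \nu = \mu \text{ and } D = \eta, \qquad \text{or} \qquad \text{\textup{(b)} } \nu = \mu \pm \beta_j \text{ and } D = \eta K_j.
\]
Then $\Gamma = 0$.
\end{lemma}

\begin{proof}
Suppose $\Gamma \neq 0$.
As $\rho \Gamma \in \Sym \otimes E$, the equation gives $\Gamma \in \Sym \otimes E$.
By mirror symmetry we may assume $|\nu| > 0$.
Write $D e_c = \eta_c q^{\kappa_c} e_c$, so that $\kappa_c = 0$ in case (a) and $\kappa_c = 1 + \delta_{cj}$ in case (b).

$\bullet$ \textbf{The case $|\nu| = 3$}.
Here $\Gamma \in \Sym_+ \otimes E_+$, so $D_3 \rho \Gamma = -t \Gamma$ and $(D_3 \rho)^3 \Gamma = -t^3 \Gamma$.
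Replacing adjacent letters $e_a e_b$ with $a < b$ by $e_b e_a$ multiplies a coefficient of $\Gamma$ by $q$.
Let $c$ be the largest of the three indices, and $r$ the number of indices smaller than $c$.
The coefficient of a word ending in $e_c$ gives
\[
\eta_c q^k = -1, \qquad k = 2c + \kappa_c + r - 2.
\]

$\bullet$ \textbf{The case $|\nu| = 1$}.
The two symmetries give $\Gamma = Q + \sigma_{23} Q + \sigma_{12} \sigma_{23} Q$ with $Q \in \Sym_+ \otimes E_-$.
The equation says that $D_3 \rho$ sends these three summands to $-\sigma_{23} Q$, $-\sigma_{12} \sigma_{23} Q$ and $-t Q$.
In particular $(D_3 \rho)^3 \Gamma = -t \Gamma$.
Write $Q = \sum_i Q_i \otimes f_i$, let $c$ be minimal with $Q_c \neq 0$, and let $r$ be the number of letters $e_c$ in the words of $Q_c$.
The part of $\sigma_{12} \sigma_{23} Q$ starting with $f_c$ is $f_c \otimes K_c Q_c = q^{2 + r} f_c \otimes Q_c$.
Hence $D_3 \rho \sigma_{12} \sigma_{23} Q = -t Q$ gives
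\[
\eta_c q^k = -1, \qquad k = 2c + \kappa_c - r.
\]

If $n = 1$, then in both cases $\eta = 1$ and $k \in \{0, 2\}$, which is impossible.
Let $n \geq 2$.
The operator $(D_3 \rho)^3 = (D \mathsf{N})^{\otimes 3}$ acts on the weight $\nu$ by a scalar, which lies in $t^\bbZ$ by admissibility.
Therefore $-1 \in t^\bbZ$, so $q$ has order $4m$, with $m \geq n + 2$ since $q$ is not exceptional.
As $0 \leq k \leq 2n + 2 < 2m$, we must have $k = 0$ and $\eta_c = -1$.
But $k = 0$ forces $c = 1$, $\kappa_c = 0$ and $\nu \in \{3 \beta_1, \beta_1\}$.
Then we are in case (a) and $\eta_1 = \eta(\mu) = 1$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:kernel}
If $q$ is not exceptional, then any solution of \eqref{eq:linear} with $h = 0$ has $X = 0$.
\end{corollary}

\begin{proof}
Otherwise apply Lemma \ref{lem:kernel}(b) to \eqref{eq:Gamma}, for the largest $j$ with $\Gamma_j \neq 0$.
\end{proof}

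\section{Uniqueness of the connection}
\label{sec:uniqueness}

\begin{theorem}
\label{thm:uniqueness}
If $q$ is not exceptional, then a symmetric quantum metric $g'$ has at most one quantum Levi-Civita connection.
\end{theorem}

\begin{proof}
Let $\nabla'$ and $\nabla''$ be two of them and put $Y = \sigma'' - \sigma'$.
From \eqref{eq:main} we get
\[
(Y_{12} \sigma''_{23} + \sigma'_{12} Y_{23})(g' \otimes \id) = 0.
\]
By Lemma \ref{lem:degree-zero}, the terms of $Y$ of lowest degree solve \eqref{eq:linear} with $h = 0$.
Hence $Y = 0$ by Corollary \ref{cor:kernel}.
Then $F = \nabla'' - \nabla'$ is a bimodule map with values in $\cM(\Sym)$, and it satisfies $(F \otimes \id + \sigma'_{12}(\id \otimes F)) g' = 0$.
For a term of $F$ of lowest degree, the tensor $(\id \otimes F_{\tm, \mu}) g$ satisfies the assumptions of Lemma \ref{lem:kernel}(a), by \eqref{eq:tensor-terms} and \eqref{eq:rotation}.
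So $F = 0$.
\end{proof}

\begin{theorem}
\label{thm:non-uniqueness}
If $q$ is exceptional, then $\nabla$ lies in an infinite-dimensional affine space of quantum Levi-Civita connections for $g$.
\end{theorem}

\begin{proof}
Let $q$ have order $4m$ with $2 \leq m \leq n + 1$, so that $t^m = -1$.
We first find a solution $X \neq 0$ of \eqref{eq:linear} with $h = 0$ and $\mu = 2 \beta_k$, for a suitable $k$.
We take $X = 0$ on $E \otimes E_-$.
For $y_j = e_j$ we write $s_j = \sgn(j - k)$ and take
\[
\Gamma_k = c_k e_k e_k e_k, \qquad
\Gamma_j = c_j (e_k e_k e_j + q^{s_j} e_k e_j e_k + t^{s_j} e_j e_k e_k) \quad (j \neq k).
\]
These lie in $E_+ \otimes \Sym_+$ and satisfy $\sigma_{12} \Gamma_j = t \Gamma_j$.
The words ending in $e_k$ and the word $e_k e_k e_j$ show that \eqref{eq:Gamma} is equivalent to
\begin{gather}
\label{eq:exotic1}
(\eta_k t^k q + t q^{s_j}) c_j = 0 \quad (j \neq k), \\
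\label{eq:exotic2}
(\eta_j t^{j + s_j + 1} + t) c_j + \eta_j (t - 1) \sum_{i > j} t^{i + s_i} c_i = 0 \quad (1 \leq j \leq n).
\end{gather}

$\bullet$ \textbf{The case $m \leq n$}.
Take $k = m$, $\tm = 1$ and $\eta = 1$.
Put $c_m = 1$ and $c_j = 0$ for $j > m$.
Then \eqref{eq:exotic1} holds, and so does \eqref{eq:exotic2} for $j \geq m$.
For $j < m$ the coefficient of $c_j$ in \eqref{eq:exotic2} is $t^j + t \neq 0$, so we can solve recursively.

$\bullet$ \textbf{The case $m = n + 1$}.
Take $k = 1$ and $\tm = \ta_n^{2m} \tB_n^{2m}$.
By Lemma \ref{lem:centralizer} this monomial commutes with $\cB$, and $\eta = \eta_\tm$ has $\eta_n = 1$ and $\eta_j = -1$ for $j < n$.
Since $n \geq 2$ we have $\eta_1 = -1$, so \eqref{eq:exotic1} holds.
The coefficient of $c_j$ in \eqref{eq:exotic2} is $t^{n+2} + t = 0$ for $j = n$, it is $t - t^{j+2} \neq 0$ for $1 < j < n$, and it is $t - t^2 \neq 0$ for $j = 1$.
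So we put $c_n = 1$ and solve recursively.

In both cases $\tm$ and $\mu$ have parity zero.
Let $w$ be a linear combination of large powers of $\tz$.
By Lemma \ref{lem:clearing}, $X' = w \tm X$ is a bimodule map and $X'(s \otimes \theta)$ is a section for all $s \in \Omega$.
The map $X$ vanishes on $E_+ \otimes E_+$, while $(\id \otimes X)(g \otimes y) \in E_+^{\otimes 3}$.
Hence $X'_{12} X'_{23}(g \otimes \id) = 0$, and $\sigma + X'$ satisfies \eqref{eq:main} for the metric $g$.
Lemma \ref{lem:construction} gives a quantum Levi-Civita connection, which depends affinely and injectively on $w$.
\end{proof}

\section{Classification of the metrics}
\label{sec:classification}

\subsection{Higher dimensions}

For $n \geq 2$ the equation \eqref{eq:linear} has no non-zero solutions of non-zero weight, apart from one case which is obstructed at second order.
The proof of this fact is given in Appendix \ref{app:linear}.

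\begin{proposition}
\label{prop:obstruction}
Let $n \geq 2$ and let $q$ be a root of unity which is not exceptional.
Let $(\mu, \eta)$ be admissible with $\mu \neq 0$, and let $(h, X)$ be a non-zero solution of \eqref{eq:linear}.
\begin{enumerate}
\item We have $n = 2$, $t^3 = 1$ and $\mu = \pm(\beta_1 + \beta_2)$.
\item Equation \eqref{eq:linear} for the pair $(2 \mu, 1)$ has no solution if $R_y$ is replaced by
\[
R'_y = (X \otimes \eta)(\id \otimes X)(g \otimes y) + \eta(y) \big( (X \otimes \eta) \sigma_{23} + \sigma_{12} (\id \otimes X) \big)(h \otimes y).
\]
\end{enumerate}
\end{proposition}

\begin{theorem}
\label{thm:rigidity}
Let $n \geq 2$ and suppose that $q$ is not exceptional.
If $\nabla'$ is a quantum Levi-Civita connection for a symmetric quantum metric $g'$, then $g' \in \bbC^\times g$ and $\nabla' = \nabla$.
\end{theorem}

\begin{proof}
Write $g' = g + h$ and $\sigma' = \sigma + X$ as in Lemma \ref{lem:degree-zero}.
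By Theorem \ref{thm:uniqueness} it suffices to show that $h = 0$.
If $q$ is not a root of unity there are no terms of positive degree and we are done, so assume that it is one.
We claim that all terms of $h$ and $X$ have weight zero.
Let $d(\mu)$ be the least degree of a term of weight $\mu$ in $h$ or $X$, or $\infty$ if there is none.

Put $\mu_0 = \beta_1 + \beta_2$.
Let $\Lambda = \bbZ \mu_0$ if $n = 2$ and $t^3 = 1$, and $\Lambda = 0$ otherwise.
Suppose that some weight outside $\Lambda$ occurs, and choose $\mu \notin \Lambda$ with $d(\mu)$ minimal.
A product of terms with total weight $\mu$ has a factor with weight outside $\Lambda$.
So only the part of \eqref{eq:main} linear in $(h, X)$ contributes in weight $\mu$ and degree $d(\mu)$.
The coefficient of some monomial is then a non-zero solution of \eqref{eq:linear}, against Proposition \ref{prop:obstruction}(1).

This leaves the case $\Lambda = \bbZ \mu_0$, where the possible weights are $0, \pm \mu_0, \pm 2 \mu_0$.
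Put $d_1 = d(\mu_0)$ and $d_2 = d(2 \mu_0)$.
A product of total weight $2 \mu_0$ has a factor of weight $2 \mu_0$ or two factors of weight $\mu_0$.
If $d_2 < 2 d_1$, we get as above a non-zero solution of \eqref{eq:linear} of weight $2 \mu_0$, which is impossible.
Hence $d_2 \geq 2 d_1$.
Suppose $d_1 < \infty$.
Then the terms of weight $\mu_0$ and degree $d_1$ solve \eqref{eq:linear}.
Since $-1 \notin t^\bbZ$, admissibility determines $\eta$ from the weight.
The solutions form a line by Corollary \ref{cor:kernel}, as the weight $\mu_0$ has multiplicity one in $\Sym$.
So these terms add up to a fixed solution multiplied by some $w \neq 0$ in $\cT$.
Now consider \eqref{eq:main} in weight $2 \mu_0$ and degree $2 d_1$.
Its non-linear part is $w^2 R'$, and the coefficient of any monomial of $w^2$ contradicts Proposition \ref{prop:obstruction}(2).
Thus $d_1 = d_2 = \infty$, and the same holds for $-\mu_0$.

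This proves the claim, so $g'$ is a combination of the words $e_i f_i$ and $f_i e_i$ with coefficients in $\cT$.
Its inverse metric satisfies $((\cdot, \cdot) \otimes \id)(\id \otimes g') = \id$.
The diagonal entries of this identity of matrices show that each coefficient of $g'$ has a one-sided inverse in $\cT$.
Hence all of them have degree zero, that is $h = 0$.
\end{proof}

\subsection{The quantum two-sphere}

Let $n = 1$ and write $e = e_1$, $f = f_1$.
A symmetric quantum metric has the form
\[
g' = \phi_0 \otimes (e f + t f e) + \phi_+ \otimes e e + \phi_- \otimes f f.
\]
All weights have parity zero.
So $\phi_0$, $\phi_\pm$ and the matrix entries of all bimodule maps lie in the parity-zero part $\cC$ of the centralizer of $\cB$.
By Lemma \ref{lem:centralizer} this is a commutative graded domain, which commutes with all local sections.

\begin{lemma}
\label{lem:divisible}
As elements of $A$, both $\phi_+$ and $\phi_-$ lie in $u_{01} u_{10} A$.
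\end{lemma}

\begin{proof}
A basis of $A$ is given by the monomials $u_{00}^k u_{01}^j u_{10}^l$ times powers of the determinant, where for $k < 0$ we read $u_{00}^k$ as $u_{11}^{-k}$.
For those occurring in $\phi_\pm$, the weight forces $j - l = k \pm 4$ and determines the power of the determinant.
Up to a scalar, $\tau$ sends such a monomial to $\ta_1^k \tb_1^r$ with $r = j + l$, plus terms of higher degree with the same power of $\ta_1$.
Fix $k$ and take the smallest $r$ which occurs.
Then $q^r = q^k = \pm 1$ by Lemma \ref{lem:centralizer}.
If $j l = 0$, then $r = |k \pm 4|$ and so $q^4 = 1$.
Hence $j, l \geq 1$ for this $r$, and then also for all larger ones.
\end{proof}

\begin{theorem}
\label{thm:sphere}
Let $n = 1$.
A symmetric quantum metric $g'$ has a quantum Levi-Civita connection, necessarily unique, if and only if $\phi_+ = 0$ or $\phi_- = 0$ or $q^6 = 1$.
\end{theorem}

\begin{proof}
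By Lemma \ref{lem:divisible} the elements $\phi_\pm$ have no terms of degree zero.
The degree-zero part of $\phi_0 \in \cB$ is a constant.
Invertibility of $g'$ makes $t \phi_0^2 - \phi_+ \phi_-$ a unit, hence equal to its degree-zero part.
After rescaling, $\phi_0$ has degree-zero part $1$ and
\begin{equation}
\label{eq:det}
\phi_+ \phi_- = t(\phi_0^2 - 1).
\end{equation}

$\bullet$ \textbf{A formal solution}.
We work in the completion of $\cC$ with respect to the degree.
By iteration we find $x$ and $y$ without terms of degree zero such that, with $\zeta = x y$,
\begin{equation}
\label{eq:proportional}
(1 + \zeta, \ x, \ y) = \frac{1 + \zeta}{(1 + t) \phi_0} \big( (1 + t) \phi_0, \ \phi_-, \ \phi_+ \big).
\end{equation}
In the basis $e' = e + x f$, $f' = f + y e$ we have
\[
g' = \frac{\phi_0}{1 - \zeta^2} \big( (1 - t \zeta) \, e' \otimes f' + (t - \zeta) \, f' \otimes e' \big).
\]
Define $\sigma'(e' \otimes v) = C v \otimes e'$ and $\sigma'(f' \otimes v) = C^{-1} v \otimes f'$, where in the basis $e, f$
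\[
C = \frac{1}{1 - t^2 \zeta} \begin{pmatrix} t(1 - \zeta) & (t^2 - 1) y \\ (t^2 - 1) x & t(1 - \zeta) \end{pmatrix}, \quad
C^{-1} = \frac{1}{t^2 - \zeta} \begin{pmatrix} t(1 - \zeta) & (1 - t^2) y \\ (1 - t^2) x & t(1 - \zeta) \end{pmatrix}.
\]
The second identity in \eqref{eq:main} is then clear.
The space $\Sym$ is the kernel of the form $\mathsf{w}(v, v') = t v_1 v_2' - v_2 v_1'$.
Evaluating at $v = e, f$ we find $\mathsf{w}(C v, e') = -\mathsf{w}(e', v)$ and $\mathsf{w}(f', C v) = -\mathsf{w}(v, f')$, which is the first identity.
The degree-zero part of $\sigma'$ is $\sigma$.
By the first part of the proof of Theorem \ref{thm:uniqueness}, it is the only formal solution of \eqref{eq:main} with this property.

Let $J e' = e'$ and $J f' = -f'$.
Then $2 \sigma' = \mathrm{flip} \circ (1 \otimes (C + C^{-1}) + J \otimes (C - C^{-1}))$.
With $\Pi = (t^2 - \zeta)(1 - t^2 \zeta) = t^2 (1 + \zeta)^2 - (1 + t^2)^2 x y$ we compute
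\[
\begin{split}
\Pi \, (C + C^{-1}) & = \begin{pmatrix} t(1 + t^2)(1 - \zeta)^2 & (t^2 - 1)^2 (1 + \zeta) y \\ (t^2 - 1)^2 (1 + \zeta) x & t(1 + t^2)(1 - \zeta)^2 \end{pmatrix}, \\
\Pi \, J \otimes (C - C^{-1}) & = (t^2 - 1) \begin{pmatrix} 1 + \zeta & -2y \\ 2x & -1 - \zeta \end{pmatrix} \otimes \begin{pmatrix} t(1 + \zeta) & (1 + t^2) y \\ (1 + t^2) x & t(1 + \zeta) \end{pmatrix}.
\end{split}
\]
As $(1 - \zeta)^2 = (1 + \zeta)^2 - 4 x y$, all entries are quadratic forms in $1 + \zeta, x, y$.
By \eqref{eq:proportional} and \eqref{eq:det}, the entries of $\sigma'$ are quadratic forms in $\phi_0, \phi_+, \phi_-$ divided by
\[
\Pi' = t^2 (1 + t)^2 \phi_0^2 - (1 + t^2)^2 \phi_+ \phi_- = t^2 (1 + t)^2 - t (1 - t)(1 - t^3)(\phi_0^2 - 1).
\]

$\bullet$ \textbf{Necessity}.
If there is a quantum Levi-Civita connection, then by Lemma \ref{lem:degree-zero} its generalized braiding is $\sigma'$, which therefore has entries in $\cC$.
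So does $C + C^{-1}$, being a partial trace of $\mathrm{flip} \circ \sigma'$.
Thus $\Pi'$ divides $\phi_0 \phi_+$, and by \eqref{eq:det} also $\phi_0 (\phi_0^2 - 1)$.
The last expression for $\Pi'$ then shows that it divides $\phi_0$.
If $t^3 \neq 1$, comparing top degrees gives $\phi_0 = 1$, so that $\phi_+ \phi_- = 0$.

$\bullet$ \textbf{Sufficiency}.
If $t^3 = 1$ or $\phi_+ \phi_- = 0$, then $\Pi'$ is a non-zero constant.
The entries of $X = \sigma' - \sigma$ are then quadratic forms in $\phi_0, \phi_\pm$ with no $\phi_0^2$ term.
They have the correct weights, since our formulae are homogeneous when $x$ and $y$ are given the weights of $\phi_-$ and $\phi_+$.
For $n = 1$ the algebra $H$ is the coordinate ring of a torus, so any matrix over $A$ with the correct weights defines a left module map.
Hence $X$ is a bimodule map.
Finally $\theta^+_1 = \tau(u_{11}) \tau(u_{10})^{-1}$ and $\theta^-_1 = -q \tau(u_{00}) \tau(u_{01})^{-1}$, so $X(s \otimes \theta)$ is a section by Lemma \ref{lem:divisible}.
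Now apply Lemma \ref{lem:construction}.
\end{proof}

\begin{remark}
Both kinds of metrics occur at every root of unity with $q^4 \neq 1$.
Those constructed in Theorem \ref{thm:existence} have $\phi_- = 0$, and they are not covariant unless $\phi_+ = 0$.
For the other kind take $w = \tz^N$ with $N$ large, and $\phi_0 = 1 + w^2$, $\phi_+ = t w (2 + w^2)$, $\phi_- = w$.
\end{remark}

\appendix

\section{An identity for the inner form}
\label{app:theta}

\begin{lemma}
\label{lem:theta}
We have $\theta \otimes \theta \equiv (q - q^{-1}) \sum_j t^j f_j e_j$ modulo $\cT^\circ \otimes \Sym$.
\end{lemma}

\begin{proof}
We have $\tb_i^{-1} \td_i = q \td_i \tb_i^{-1}$ and $\tb_i^{-1} \ta_i = q^{-1} \ta_i \tb_i^{-1}$.
These give $\theta^\pm_j \theta^\pm_i = q^{\pm 1} \theta^\pm_i \theta^\pm_j$ for $i < j$, so the components of $\theta \otimes \theta$ in $E_\pm \otimes E_\pm$ are symmetric.
Since $\sigma \equiv -1$ modulo $\Sym$, what remains is congruent to
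\[
\sum_{i, j} \big( \theta^-_i \theta^+_j \otimes f_i e_j - \theta^+_j \theta^-_i \otimes \sigma(e_j f_i) \big).
\]
For $i \neq j$ the coefficient of $f_i e_j$ is $\theta^-_i \theta^+_j - q \theta^+_j \theta^-_i = 0$.
With $w_j = (-q)^j \tB_j^{-2}$ and $w_0 = 1$ we have $\theta^-_j \theta^+_j = q (w_j - w_{j-1})$ and $\theta^+_j \theta^-_j = q^{-1}(w_j - t w_{j-1})$.
By \eqref{eq:T} the coefficient of $f_j e_j$ is
\[
\theta^-_j \theta^+_j - t \theta^+_j \theta^-_j - (t - 1) \sum_{i < j} t^{j-i} \theta^+_i \theta^-_i
= (t - 1) \big( q w_{j-1} - q^{-1} (t w_{j-1} - t^j) \big),
\]
as the sum telescopes.
This equals $(q - q^{-1}) t^j$.
\end{proof}

\section{The linearized equation}
\label{app:linear}

In this appendix we prove Proposition \ref{prop:obstruction}.
By Corollary \ref{cor:kernel} we have $h \neq 0$.
By mirror symmetry we may assume that $\mu = \beta_k - \beta_l$ with $k < l$, or $\mu = \beta_k + \beta_l$ with $k \leq l$.
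There are two possibilities for $q$.
\begin{itemize}
\item[(I)] The order of $t$ is odd, so $-1 \notin t^\bbZ$.
There is a sign $\varsigma$ with $\hq := \varsigma q \in t^\bbZ$, and admissibility gives $\eta_j = \varsigma^{\mu_j}$.
\item[(II)] The order of $q$ is $4m$ with $m \geq n + 2$.
Admissibility forces all $(\mu, \beta_j)$ to be even, so $\mu = 2 \beta_k$.
\end{itemize}
In both cases $t^4 \neq 1$.

We use \eqref{eq:Gamma} with $y_j = e_j$ if $|\mu| = 0$ and with $y_j = f_j$ if $|\mu| = 2$.
In either case $\Gamma_j = Q_j + \sigma_{23} Q_j + G_j$, with $Q_j \in E_+ \otimes E_+ \otimes E_-$ and $G_j \in E_- \otimes \Sym_+$.
We have $\Phi \sigma_{23} = \sigma_{12} \Phi$.
Splitting \eqref{eq:Gamma} according to the position of the leg $E_-$ gives
\begin{align}
\label{eq:type1} \Phi(G) + \sigma_{12} Q + R^{++-} & = 0, \\
\label{eq:type2} \Phi(Q) + \sigma_{12} G + R^{+-+} & = 0, \\
\label{eq:type3} \sigma_{12}(\Phi(Q) + \sigma_{23} Q) + R^{-++} & = 0.
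\end{align}

\subsection{Differences of roots}

Let $\mu = \beta_k - \beta_l$, so we are in case (I), and normalize $h = (1 + \sigma) e_k f_l$.
Then
\[
R^{++-}_j = \sum_{i \geq j} e_i \otimes (\eta_j T^+_{ij} - \delta_{ij})(e_k f_l), \qquad R^{+-+} = \sigma_{23} R^{++-}, \qquad R^{-++} = 0.
\]
Put $Z = Q - R^{++-}$.
Since $\Phi(G)_j \in \Sym_+ \otimes E_-$ and $\sigma \equiv -1$ modulo $\Sym$, equation \eqref{eq:type1} gives $Z_j \in \Sym_+ \otimes E_-$.
The other two equations become
\begin{equation}
\label{eq:QG}
\Phi(Q) + \sigma_{23} Q = 0, \qquad G = \sigma_{12} \sigma_{23} Z.
\end{equation}
Only letters $f_i$ with $i \geq l$ occur in $R$.
Let $c \leq l$ be the largest index such that no $f_i$ with $i < c$ occurs in $Q$, and let $Q^{ab}_j$ be the coefficient of $e_a e_b f_c$ in $Q_j$.
The coefficient of $e_b f_c e_a$ in the first equation of \eqref{eq:QG} is
\begin{equation}
\label{eq:row}
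\eta_a \Big( t^a q^{1 + \delta_{aj}} Q^{ab}_j + \delta_{aj} (t - 1) \sum_{i > j} t^i Q^{ib}_i \Big) + q^{1 + \delta_{ac}} Q^{ba}_j = 0.
\end{equation}

Suppose $c < l$.
Then some $Q^{ab}_j$ is non-zero, and the weights force $j = l$ and $\{a, b\} = \{k, c\}$.
The symmetry of $Z$ gives $Q^{ck}_l = q^{\sgn(c - k)} Q^{kc}_l$.
Now \eqref{eq:row} with $(a, b) = (k, c)$ gives $\hq t^k \in \{-1, -t\}$, which is impossible.
Hence $c = l$.

Write $x_j = Q^{kj}_j$ and $r_j = Q^{jk}_j$, so that $x_k = r_k$.
For $j > k$, equation \eqref{eq:row} with $(a, b) = (k, j)$ and the symmetry of $Z$ give
\[
r_j = -\varsigma t^k x_j, \qquad r_j - q x_j = \eta_j q^{-\delta_{jl}} - 1.
\]
Since $t^k + \hq \neq 0$, we find that $x_l, r_l \neq 0$ and that $x_j = r_j = 0$ for the other $j > k$.
Next, \eqref{eq:row} with $(a, b) = (j, k)$ reads
\[
\eta_j \Big( t^{j+1} r_j + (t - 1) \sum_{i > j} t^i r_i \Big) + q^{1 + \delta_{jl}} x_j = 0.
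\]
For $j = l$ it gives $t^{k + l} = 1$.
For $j = l - 1$ it shows that $x_{l-1}$ and $r_{l-1}$ are not both zero.
Therefore $k = l - 1$ and $r_k \neq 0$.
Moreover $t^{2l} = t$, so $t^l = \hq$.

Finally consider the coefficient of $e_k e_k f_l$ in \eqref{eq:type1} for $j = k$.
The term $R^{++-}$ contributes $\hq - 1$ and $\sigma_{12} Q$ contributes $t r_k$.
The coefficient of this word in $Z_k$ is $z = r_k - \hq + 1$.
By \eqref{eq:QG}, the word $f_l e_k e_k$ has coefficient $t z$ in $G_k$, and $f_k$ does not occur in $G$.
So $\Phi(G)$ contributes $\eta_l q^{-1} t^{-l} \cdot t z = z$.
The total is $(1 + t) r_k \neq 0$, a contradiction.

\subsection{Sums of roots}

Let $\mu = \beta_k + \beta_l$, so that $R = R^{-++}$.
Equation \eqref{eq:type1} gives $Q = -t^{-1} \Phi(G)$, and the other two become
\[
G + t^{-1} \sigma_{12} \sigma_{23} \Phi(G) = R, \qquad \Phi^2(G) = t \sigma_{12} G.
\]
We have $G_j = \sum_c t^c f_c \otimes P_{cj}$ with $P_{cj} = X(e_c f_j) \in \Sym_+$.
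Then $\Phi(G)_j = \sum_c \eta_c \tilde P_{cj} \otimes f_c$, where
\[
\tilde P_{cj} = q^{-1} P_{cj} \quad (c \neq j), \qquad \tilde P_{jj} = t^{-1} P_{jj} + (t^{-1} - 1) \sum_{i > j} P_{ii}.
\]
We use upper indices $ab$ for the coefficient of $e_a e_b$, and $[a > j]$ is $1$ if $a > j$ and $0$ otherwise.
The part of the first equation starting with $f_c$, and the coefficient of $e_b f_c e_a$ in the second, are
\begin{equation}
\label{eq:P1}
t^c P_{cj} + t^{-1} \sum_{i \leq c} \eta_i T^-_{ci} \tilde P_{ij} = (\eta_j T^-_{cj} - \delta_{cj}) h,
\end{equation}
\begin{multline}
\label{eq:P2}
\eta_a \eta_c t^a \big( q^{1 + \delta_{aj}} \tilde P^{ab}_{cj} + [a > j] (t - 1) \tilde P^{jb}_{ca} \big) \\
= t^c q^{1 - \delta_{bc}} P^{ba}_{cj} + \delta_{bc} (1 - t) \sum_{i < c} t^i P^{ia}_{ij}.
\end{multline}

Put $\chi_c = \eta_c q^{2 + \mu_c}$.
We claim that $P_{cj} = 0$ for $c < j$.
Otherwise take the smallest such $c$ with $P_{cj} \neq 0$.
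Since $P_{cj}$ has weight $\mu + \beta_c - \beta_j$, equation \eqref{eq:P1} gives $t^{c+1} + \chi_c = 0$.
This is impossible in case (I).
In case (II) the weight forces $j = k$, so $\chi_c = \pm t$ and $t^c = \pm 1$, which is impossible as $c < m$.

The weight $\mu$ has multiplicity one in $\Sym_+$, so we can write $P_{cc} = x_c h$ and $\tilde P_{cc} = \tilde x_c h$.
The definition of $\tilde P$ and \eqref{eq:P1} with $c = j$ give
\begin{equation}
\label{eq:diagonal}
\tilde x_c = t^{-1} x_c + (t^{-1} - 1) \sum_{i > c} x_i, \qquad t^c x_c + t^{-1} \chi_c \tilde x_c = \chi_c - 1.
\end{equation}
In particular $x_n = 0$ implies $\chi_n = 1$.
Below we refer to \eqref{eq:P2} by its indices $(a, b, c, j)$.

$\bullet$ \textbf{The case $l < n$}.
In the equation $(n, k, n, l)$ the terms with $P_{nl}$ cancel, because $P^{nk}_{nl} = q P^{kn}_{nl}$.
We are left with $\tilde x_n = 0$.
Then $\chi_n = \pm t$ equals $1$, a contradiction.

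$\bullet$ \textbf{The case $k = l = n$}.
Put $c = n - 1$.
The equation $(n, n, c, c)$ gives $x_c = \eta_n \eta_c t \tilde x_c$.
If $\eta_c = \eta_n$, then \eqref{eq:diagonal} gives $x_n = 0$, so $\eta_n t^2 = 1$.
If $\eta_c = -\eta_n$, then \eqref{eq:diagonal} gives
\[
2 \tilde x_c = (t^{-1} - 1) x_n, \qquad (t^n + \eta_n) \tilde x_c = \eta_n t + 1, \qquad (t^n + \eta_n) x_n = \eta_n t^2 - 1.
\]
Hence $2 (\eta_n t + 1) = (t^{-1} - 1)(\eta_n t^2 - 1)$.
This reads $(t + 1)(t^2 + 1) = 0$ for $\eta_n = 1$ and $(t - 1)(t + 1)^2 = 0$ for $\eta_n = -1$.
In all cases we get $t^4 = 1$, a contradiction.

In the remaining cases $k < l = n$, so we are in case (I) and $\chi_k = \chi_n = \hq^3$.

$\bullet$ \textbf{The case $k < n - 1$}.
Put $c = n - 1$.
The equation $(n, k, c, c)$ gives $x_c = \hq^3 \tilde x_c$.
Then \eqref{eq:diagonal} gives
\[
\tilde x_c = t^{-1}(1 + \hq) x_n, \qquad (t^n \hq + 1) \tilde x_c = t - 1, \qquad (t^n \hq + 1) x_n = \hq (\hq^3 - 1).
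\]
Hence $\hq^3 - 1 = \hq (\hq - 1)$, that is $(\hq - 1)(t + 1) = 0$, a contradiction.

$\bullet$ \textbf{The case $k = n - 1$}.
The equation $(k, n, n, n)$ gives $(t^2 - 1) x_n = 0$.
So $x_n = 0$ and $\hq^3 = 1$, and then $x_k = 0$ by \eqref{eq:diagonal}.
Suppose $n \geq 3$ and put $c = n - 2$.
We have $\tilde x_c = t^{-1} x_c$, while the equation $(k, n, c, c)$ gives $x_c = \hq \tilde x_c$.
Thus $x_c = \tilde x_c = 0$ and $\chi_c = t$ equals $1$, a contradiction.
Therefore $n = 2$, which proves part (1).

\subsection{The second order}

Let $n = 2$, $\hq^3 = 1$ and $h = e_1 e_2 + q e_2 e_1$, so that $\eta_1 = \eta_2 = \varsigma$.
We have seen that $P_{11} = P_{12} = P_{22} = 0$, and by weight $P_{21} = p \, e_2 e_2$.
Since $T^-_{21} h = q t (t^2 - 1) e_2 e_2$, equation \eqref{eq:P1} shows that $p \neq 0$.
From $Q = -t^{-1} \Phi(G)$ we see that $X$ vanishes on $E \otimes f_2$, and that $(\id \otimes X)(g \otimes f_1)$ only involves the letters $e_2$ and $f_2$.
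Also $R_{e_2} = (\chi_2 - 1) e_2 \otimes h = 0$, so $X$ vanishes on $E \otimes e_2$ by Lemma \ref{lem:kernel}.
It follows that
\[
R'_{f_2} = 0, \qquad R'_{f_1} = q p \, (\varsigma \, e_2 e_1 e_2 + t \, e_2 e_2 e_1).
\]
Suppose that $\Gamma'_1, \Gamma'_2$ solve \eqref{eq:Gamma} for $y_j = f_j$, for the pair $(2 \mu, 1)$ and with $R'$ in place of $R$.
Then $\Gamma'_2 = 0$ by Lemma \ref{lem:kernel}.
By weight we have $\Gamma'_1 = c_1 \, e_2 \otimes h + c_2 \, e_1 e_2 e_2$, and
\[
(K_1)_3 \, \rho \Gamma'_1 + \sigma_{12} \Gamma'_1 + R'_{f_1} = 0.
\]
The coefficient of $e_1 e_2 e_2$ gives $q (t^2 + 1) c_1 = 0$, so $c_1 = 0$.
The coefficients of $e_2 e_1 e_2$ and $e_2 e_2 e_1$ then give $c_2 = -\varsigma p$ and $t c_2 = -q p$.
Hence $q = \varsigma$, a contradiction.
This proves part (2). \qed

\end{document}
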